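\documentclass[12pt, a4paper, reqno]{amsart}

\usepackage{enumerate}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\A}{\mathcal{A}}

\begin{document}

\title[Bifurcation values of quintic van der Pol systems]
{Exact formulas and sharp bounds for the bifurcation values of quintic van der Pol systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\subsection*{Abstract}
Garc\'{\i}a-Salda\~na, Gasull and Giacomini proved that the system $\dot x=y$,
$\dot y=-x+(b^2-x^2)(y+y^3)$ has two positive bifurcation values $\hat b<b^*$, and placed
both in one interval of length $27/1000$. We enclose each of them in an interval of length
$2\cdot10^{-8}$. We also obtain the bifurcation diagram when $y+y^3$ is replaced by
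$y+cy^3$, for every $c>0$, and we give exact min--max formulas for both values. The proofs
use an Abel equation in which the passage through infinity is regular.

\subsection*{Keywords} Limit cycle, Heteroclinic bifurcation, Abel equation, Min--max
formula, A posteriori estimate.

\subsection*{2020 Mathematics Subject Classification} Primary: 34C07; Secondary: 34C23, 34C37.

\section{Introduction and main results}

This paper deals with the quintic systems
\begin{equation}\label{sis}
\left\{\begin{array}{l}
\dot x=y,\\
\dot y=-x+(b^2-x^2)(y+cy^3),\qquad b>0,\quad c>0.
\end{array}\right.
\end{equation}
We always write $a=b^2$. Up to a scaling, these are the generalized van der Pol systems
$\dot x=y$, $\dot y=-x+(1-x^2)f(y)$ with $f(y)=\alpha y+\beta y^3$ and $\alpha,\beta>0$.
Quadratic functions $f$ were treated in \cite{LV}.

The case $c=1$ was studied by Wang, Jiang and Yan \cite{WJY}, and their proof of the
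uniqueness of the limit cycle was repaired by Han and Qian \cite{HQ}. The cycle is born at
$b=0$ and is lost in an unbounded polycycle at a value $b^*$, for which \cite{WJY} gives
an upper bound close to $1.33$. Garc\'{\i}a-Salda\~na, Gasull and Giacomini
\cite[Theorem 1.1]{GGG} found another bifurcation value $\hat b$ and proved that
\begin{equation}\label{old}
0.79<\hat b<b^*<0.817.
\end{equation}
Their tool was the construction of algebraic curves without contact; see \cite{GGT} for
other families. They also gave the non-rigorous approximations
$\hat b\approx0.8058459066$ and $b^*\approx0.8062901027$, and reported that they could
not shorten the interval with their method. We know of no later improvement of \eqref{old}.

To state our result we describe the separatrices at infinity that lie in $y>0$. The others
are their images under $(x,y)\to(-x,-y)$. The separatrix $\Sp_1$ comes from $x=-\infty$.
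The separatrix $\Sp_2$ goes up to $y=+\infty$ along the line $x=b$, and $\Sp_3$ comes down
along the same line and meets the $x$-axis at a point $(B,0)$. Followed backwards, $\Sp_2$
has five possible behaviours, which we call \emph{configurations}:
\begin{enumerate}[(i)]
\item it reaches $y=+\infty$ without meeting the $x$-axis;
\item it coincides with $\Sp_1$;
\item it reaches the $x$-axis at $(-A,0)$ with $A>B$;
\item it does so with $A=B$, and then there is an unbounded polycycle;
\item it does so with $0\le A<B$, where $A=0$ means that it tends to the origin.
\end{enumerate}
They correspond to the phase portraits (i)--(v) in \cite[Figure 1]{GGG}.

We also need two classes of test functions. Both consist of $C^1$ functions $P\ge0$ with
exactly one zero, located at a positive point. Those in $\hat{\mathcal P}$ are defined on
some interval $(-\infty,L)$. Those in $\mathcal P^*$ are defined on some bounded interval
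$(-L,L)$ and tend to $+\infty$ at both ends. We set
\[
\A[P](x)=x^2+\frac{xP(x)^3-P'(x)}{c+P(x)^2}.
\]

\begin{theorem}\label{main}
For every $c>0$ there are numbers $0<\hat b<b^*$, depending on $c$, with the following
properties.
\begin{enumerate}[(a)]
\item System \eqref{sis} has periodic orbits exactly for $b<b^*$. For these values there
is only one, and it is a hyperbolic attractor.
\item The configuration is (i) for $b<\hat b$, (ii) for $b=\hat b$, (iii) for
$\hat b<b<b^*$, (iv) for $b=b^*$ and (v) for $b>b^*$.
\item The bifurcation values are given by
\begin{align*}
\hat b^{\,2}&=\max_{P\in\hat{\mathcal P}}\ \inf_x\A[P](x)
=\min_{P\in\hat{\mathcal P}}\ \sup_x\A[P](x),\\
(b^*)^2&=\max_{P\in\mathcal P^*}\ \inf_x\A[P](x)=\min_{P\in\mathcal P^*}\ \sup_x\A[P](x).
\end{align*}
\item For $c=1$,
\[
0.80584590<\hat b<0.80584592,\qquad 0.80629009<b^*<0.80629011.
\]
\end{enumerate}
\end{theorem}

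The intervals in (d) are more than a million times shorter than the one in \eqref{old}.
They are disjoint, so they give explicit parameters with configuration (iii), such as
$a=13/20$. Part (c) shows that curves without contact, here $y=1/P(x)$, determine both
values exactly. We do not obtain closed forms, and (d) says nothing about the last two of
the ten decimals quoted above. The hypothesis $c>0$ cannot be dropped, see
Remark~\ref{neg}.

The proof has three ingredients:
\begin{itemize}
\item In the variable $w=1/y$ the separatrices $\Sp_2$ and $\Sp_3$ form a single analytic
solution of an Abel equation, see Section~\ref{infin}. That they become one regular orbit
after a blow-up was noticed, and used numerically, in \cite[Section 2]{GGG}.
\item Comparing the two halves of a periodic orbit gives its stability in a few lines, for
all $b$ and $c$, see Section~\ref{uni}. This replaces the rational Dulac function and the
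computer algebra of \cite{GGG}.
\item For $c=1$ the Abel equation has explicit contraction properties. They turn the
residual of an approximate connection into a bound for the parameter, see
Section~\ref{bounds}. Only the size of the residual matters, and not its sign. This is the
usual point of view of validated numerics, see for instance \cite{BS}. The finite
computation that is needed consists in multiplying the polynomials listed in the Appendix.
\end{itemize}

\section{Structure at infinity}\label{infin}

Put $h(y)=y+cy^3$. The arcs of orbits of \eqref{sis} in $y>0$ are the graphs $y=1/w(x)$,
where $w$ is a positive solution of
\begin{equation}\label{abel}
w'=F_a(x,w):=(x^2-a)(c+w^2)+xw^3 .
\end{equation}
The orbit goes to infinity where $w$ vanishes, and it reaches the $x$-axis where $w$
\emph{blows up}, that is, tends to $+\infty$ at a finite point. In this section we also
allow $a=0$. We will use four elementary facts.
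\begin{enumerate}
\item[(P1)] Let $w$ solve \eqref{abel}. If $P'>F_a(x,P)$, then $P-w$ has at most one zero,
where it passes from negative to positive values. This applies when $P$ is a solution for a
smaller value of $a$. If $P'<F_a(x,P)$, the signs are reversed.
\item[(P2)] On $w=0$ we have $w'=c(x^2-a)$, and $w''=\pm2bc$ at $(\pm b,0)$. Hence, as $x$
increases, a positive solution can reach zero only in $(-b,b]$. As $x$ decreases, it cannot
reach zero in $[-b,b)$.
\item[(P3)] A solution cannot blow up as $x$ increases to a point $x_0\le0$, nor as $x$
decreases to a point $x_0>0$. If it is positive at some $x>b$, it blows up further to the
right.
\item[(P4)] Along the orbits of \eqref{sis}, the function $x^2+y^2$ increases in $|x|<b$
and decreases in $|x|>b$.
\end{enumerate}
Fact (P1) is the form taken here by the theory of rotated vector fields \cite{Duff}, which
is also used in \cite{GGG}.

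For $a>0$ let $\sigma_a$ be the solution with $\sigma_a(b)=0$. Its branches to the left and
to the right of $b$ are $\Sp_2$ and $\Sp_3$. It blows up at a point $B=B(a)>b$. The function
$B$ is continuous, because $\Sp_3$ crosses the axis transversally, and it is nondecreasing
by (P1). To the left, $\sigma_a$ either vanishes at some $x<-b$, or is positive on
$(-\infty,b)$, or blows up at a point $-A\le0$. In the first two cases we put $A=\infty$.

For $L>0$ let $u_{a,L}$ be the solution given by the orbit that leaves $(-L,0)$. It blows
up as $x$ decreases to $-L$. The next lemma defines $\Sp_1$, and shows that the list
(i)--(v) is complete.

\begin{lemma}\label{s1}
For each $a\ge0$, equation \eqref{abel} has exactly one solution $\hat u_a$ that is defined
and nonnegative near $-\infty$. It is positive on $(-\infty,-b]$, it is the decreasing limit
of $u_{a,L}$ as $L\to\infty$, and it depends continuously on $a$.
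\end{lemma}

\begin{proof}
By (P2) and (P3), for $L>b$ the solution $u_{a,L}$ is defined and positive on $(-L,-b]$. It
decreases with $L$. Its limit is a nonnegative solution on $(-\infty,-b]$, which is positive
by (P2).

For $x$ negative and large enough we have $F_a\ge1$ on $0\le w\le1$. So a solution that is
nonnegative near $-\infty$ satisfies $w>1$ there, and $E=y^2/2=1/(2w^2)$ is bounded. This
function solves
\begin{equation}\label{energy}
E'=-x+(a-x^2)\,h\big(\sqrt{2E}\big).
\end{equation}
For $x<-b$, the derivative of the right-hand side with respect to $E$ is
\[
(a-x^2)(1/y+3cy)\le-2\sqrt{3c}\,(x^2-a).
\]
Thus the difference of two distinct solutions is unbounded as $x\to-\infty$, and uniqueness
follows.

If $a_n\to a$, the inequalities $0<\hat u_{a_n}<u_{a_n,L}$ show that the $\hat u_{a_n}$ are
locally bounded on $(-\infty,-b)$, and hence locally equicontinuous. By uniqueness, every
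limit of a subsequence is $\hat u_a$.
\end{proof}

Put $u_a^*=u_{a,B(a)}$. This is the mirror image of the continuation of $\Sp_3$ into $y<0$,
and $\hat u_a<u_a^*$. Configuration (ii) means $\hat u_a=\sigma_a$, and configuration (iv)
means $u_a^*=\sigma_a$.

\begin{proposition}\label{conf}
There are numbers $0<\hat a<a^*$ such that the configuration is (i), (ii), (iii), (iv) or
(v) according as $a<\hat a$, $a=\hat a$, $\hat a<a<a^*$, $a=a^*$ or $a>a^*$. Where they
are defined, $\hat u_a-\sigma_a$ has the sign of $\hat a-a$ and $u_a^*-\sigma_a$ has the
sign of $a^*-a$.
\end{proposition}

\begin{proof}
Let $u_a$ be either of the families $\hat u_a$, $u_a^*$. It is positive at $-b$, and by (P4)
it cannot blow up in $[-b,b]$. We say that $u_a$ \emph{returns} if it is positive on
$[-b,b]$, and that it \emph{escapes} if it vanishes in $(-b,b)$. The only other possibility
is $u_a=\sigma_a$. Returning and escaping are open conditions on $a$, since zeros in
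$(-b,b)$ are simple.

Since $\hat u_0$ returns, both families return for small $a$. On $[-b,0]$ a positive
solution satisfies $w'\le(x^2-a)(c+w^2)$. Integrating, we see that both families escape when
$\frac23b^3\sqrt c>\frac\pi2$.

Let $a<a'$. By (P1), $u_{a',L'}<u_{a,L}$ on their common domain whenever $L'>L$. Taking
limits and using that $B$ is nondecreasing, we get $u_{a'}\le u_a$. Equality at a point is
excluded by (P1), so
\begin{equation}\label{mono}
u_{a'}<u_a\quad\text{for } a<a'.
\end{equation}
Hence, if $u_a$ does not return, then $u_{a'}$ escapes. It follows that $u_a=\sigma_a$ for
exactly one value of $a$. Below that value $u_a$ returns and lies above $\sigma_a$. Beyond
it, $u_a$ escapes and lies below $\sigma_a$. Call this value $\hat a$ or $a^*$, according to
the family. For $a=\hat a$ we have $u_a^*>\hat u_a=\sigma_a$, and so $\hat a<a^*$.

If $a<\hat a$, then $\sigma_a<\hat u_a$ cannot blow up to the left, and by Lemma~\ref{s1} it
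must vanish. This is (i). If $a>\hat a$, then $\sigma_a>\hat u_a$ cannot vanish in $x<-b$,
and by the same lemma it blows up at some point $-A$. Comparing it with $u_{a,B}$ we find that
$A-B$ has the sign of $a^*-a$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

We set $\hat b=\sqrt{\hat a}$ and $b^*=\sqrt{a^*}$. We use two results that are proved
in the later sections:
\begin{itemize}
\item[($\mathbf R_1$)] Every periodic orbit of \eqref{sis} is a hyperbolic attractor, see
Proposition~\ref{hyp}.
\item[($\mathbf R_2$)] For $c=1$ we have $|\hat a-0.649387625|<10^{-8}$ and
$|a^*-0.65010373|<10^{-8}$, see Proposition~\ref{encl}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{main}]
(a) The solution $u_{a,L}$ stays positive exactly when it lies above $\sigma_a$, that is,
when $0<L<A$. In that case it blows up at a point $\Pi(L)\in(0,B)$. The map $\Pi$ is smooth
and increasing, and $\Pi(L)>L$ for small $L$ by (P4). If $0<A<\infty$, continuous dependence
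for \eqref{abel} gives $\Pi(L)\to B$ as $L\to A$.

By symmetry the return map is $\Pi\circ\Pi$. As $\Pi$ is increasing, the periodic orbits
correspond to the fixed points of $\Pi$. By ($\mathbf R_1$), $\Pi'<1$ at each of them. So
there is at most one, and $\Pi(L)<L$ to its right.

If $a<a^*$, then $B<A$ and $\Pi(B)<B$, so there is a fixed point. If $a>a^*$, then either
$A=0$ or $\Pi(L)-L\to B-A>0$ as $L\to A$, so there is none. Finally, a periodic orbit for
$a=a^*$ would be hyperbolic and would persist for some $a>a^*$.

(b) This is Proposition~\ref{conf}.

(c) The function $\sigma_{\hat a}$ belongs to $\hat{\mathcal P}$ and
$\A[\sigma_{\hat a}]\equiv\hat a$. Likewise $\sigma_{a^*}\in\mathcal P^*$ and
$\A[\sigma_{a^*}]\equiv a^*$. It remains to show that, for every test function $P$, the
corresponding value $\hat a$ or $a^*$ lies between $\inf\A[P]$ and $\sup\A[P]$. Let $\xi>0$
be the zero of $P$. Then
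\[
\A[P](\xi)=\xi^2,\qquad P'-F_a(x,P)=(a-\A[P])(c+P^2).
\]

Suppose that $a>\sup\A[P]$. Then $\xi<b$ and $P(\xi)<\sigma_a(\xi)$. By (P1),
$\sigma_a>P\ge0$ to the left of $\xi$. If $P\in\hat{\mathcal P}$, this excludes (i), and so
$a\ge\hat a$. If $P\in\mathcal P^*$, it gives $A\le L$. Moreover $L\le B$. Indeed, either
$L\le b$, or $P(b)>\sigma_a(b)$ and then $P>\sigma_a$ to the right of $b$. Thus $A\le B$,
that is, $a\ge a^*$.

Suppose now that $0<a<\inf\A[P]$. Then $b<\xi$ and $\sigma_a(b)<P(b)$, so $\sigma_a<P$ to
the left of $b$. If $P\in\hat{\mathcal P}$, then $\sigma_a$ cannot blow up to the left, and
so $a\le\hat a$. If $P\in\mathcal P^*$, we get $A\ge L$. Moreover $L\ge B$, because either
$\xi\ge B$, or $\sigma_a>P$ to the right of $\xi$. Thus $a\le a^*$.

(d) This follows from ($\mathbf R_2$), since
\begin{align*}
0.80584590^2&<0.649387615, & 0.649387635&<0.80584592^2,\\
0.80629009^2&<0.65010372, & 0.65010374&<0.80629011^2.\qedhere
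\end{align*}
\end{proof}

\begin{remark}\label{neg}
For $c=0$ we have the van der Pol system, whose limit cycle exists for all $b>0$. For $c<0$
uniqueness can fail. If $c=-1/b^2$, a scaling gives $\dot x=y$,
$\dot y=-x+b^2(1-x^2)(y-y^3)$. The mean of $(1-x^2)(y^2-y^4)$ on the circle of radius $r$ is
$r^2(r^4-8r^2+8)/16$. It has two simple positive zeros, so averaging gives two limit cycles
for small $b$.
\end{remark}

\section{Uniqueness of the limit cycle for all $b$ and $c$}\label{uni}

We fold the orbit along $x=0$ and compare its two halves, a classical device for Li\'enard
equations that goes back to Filippov. For $c=1$ the conclusion is known, see
\cite{HQ,GGG}. Uniqueness criteria for related second order equations can be found in
\cite{HQ,CXZ}.

\begin{proposition}\label{hyp}
The integral of the divergence of \eqref{sis} along any periodic orbit is negative.
\end{proposition}

\begin{proof}
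A periodic orbit surrounds the origin. It is symmetric with respect to it, because the orbit
and its mirror image enclose the same area. So its upper half is a graph $y(x)$ over some
interval $(-L,L)$. For $0\le x\le L$ put $y_\pm(x)=y(\pm x)$ and $\delta=(y_+^2-y_-^2)/2$.
By \eqref{energy},
\[
\delta'=(a-x^2)\big(h(y_+)+h(y_-)\big),\qquad\delta(0)=\delta(L)=0 .
\]
Hence $L>b$, and $\delta$ increases on $(0,b)$ and decreases on $(b,L)$. Therefore $y_+>y_-$
on $(0,L)$.

The function
\[
G(y)=\frac{h'(y)}{y\,h(y)}=\frac1{y^2}+\frac{2c}{1+cy^2}
\]
is strictly decreasing for $y>0$, and along the graph
\[
\frac d{dx}\ln h(y)=-xG(y)+(a-x^2)\frac{h'(y)}y .
\]
Thus, for $0<r<L$,
\[
\int_{-r}^r(a-x^2)h'(y)\frac{dx}y
=\ln\frac{h(y_+(r))}{h(y_-(r))}+\int_0^rx\big(G(y_+)-G(y_-)\big)\,dx .
\]
Let $r\to L$. The left-hand side tends to half the integral of the divergence. The logarithm
tends to zero, since \eqref{energy} gives $y_\pm(r)^2\sim2L(L-r)$. The last integrand is
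negative on $(0,L)$, and the result follows.
\end{proof}

\section{Bifurcation values for $c=1$}\label{bounds}

In this section $c=1$ and
\[
\eps=10^{-10},\qquad\hat a_0=0.649387625,\qquad a_0^*=0.65010373 .
\]

\begin{proposition}\label{encl}
We have $|\hat a-\hat a_0|<10^{-8}$ and $|a^*-a_0^*|<10^{-8}$.
\end{proposition}

For $a<1$ the function $P=-x$ satisfies $F_a(x,P)-P'=(1-a)(1+x^2)>0$. It corresponds to the
hyperbola without contact of \cite[Section 4]{GGG}. By (P1) and Lemma~\ref{s1},
\begin{equation}\label{hyperbola}
\hat u_a(x)\ge-x\quad\text{and}\quad u_a^*(x)\ge-x\qquad\text{for } x\le0 .
\end{equation}
In the variable $\theta=\arctan w$, equation \eqref{abel} reads
\begin{equation}\label{theta}
\theta'=x^2-a+xg(\theta),\qquad g(\theta)=\frac{\sin^3\theta}{\cos\theta},\qquad
g'(\theta)=w^2+\frac{2w^2}{1+w^2}.
\end{equation}
In particular $\arctan\sigma_a\le2b^3/3<\pi/2$ on $(0,b]$. So for $0<a<1$ we can define
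\[
\hat\Delta(a)=\arctan\hat u_a(0)-\arctan\sigma_a(0),\qquad
\Delta^*(a)=\arctan u^*_a(0)-\arctan\sigma_a(0).
\]
These functions have the signs of $\hat a-a$ and $a^*-a$. We will show that
$\hat\Delta(\hat a_0)$ and $\Delta^*(a_0^*)$ are small, and then bound their variation
from below.

\subsection{Propagation of errors}

Let $\tilde v$ be piecewise $C^1$, with finitely many jumps. Its \emph{defect} for an
equation $v'=f(x,v)$ is the measure $\mu$ formed by $|\tilde v'-f(x,\tilde v)|\,dx$ and by the
absolute values of the jumps. We use Gronwall's inequality in the following form.

\begin{lemma}\label{gron}
Let $v$ solve $v'=f(x,v)$ on $[x_1,x_2]$, and assume that $\partial_vf\le\lambda(x)$ between
$v(x)$ and $\tilde v(x)$. Put $K(x)=\exp\int_x^{x_2}\lambda$. Then
\[
|v-\tilde v|(x_2)\le K(x_1)\,|v-\tilde v|(x_1)+\int K\,d\mu .
\]
\end{lemma}

\begin{proof}
Integrate the inequality $d\big(K|v-\tilde v|\big)\le K\,d\mu$.
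\end{proof}

The Appendix lists polynomials $P_1(t),\dots,P_9(t)$, each with a change of variable
$x=x_0+rt$, $|t|\le1$. The \emph{residual} of such a polynomial $P$ is
\begin{equation}\label{res1}
R(t)=P'(t)-rF_a(x_0+rt,P(t)).
\end{equation}
For any polynomial $R=\sum R_kt^k$ we put
\[
\|R\|=2\sum_k\frac{|R_k|}{k+1}\ \ge\ \int_{-1}^1|R|\,dt .
\]
The defect of $\arctan P$ for \eqref{theta} is $|R|\,dt/(1+P^2)$. All the bounds for
residuals and jumps used below are read from Table~\ref{tab}.

\smallskip
\emph{The interval $[0,0.8]$.} Let $a$ be $\hat a_0$ or $a_0^*$. On $[0.8,b]$ we have
$0\le\sigma_a<10^{-4}$. So $\sigma_a(0.8)$ differs by less than $10^{-12}$ from
$\int_{0.8}^b(a-x^2)\,dx$. Up to $0.1\eps$, this integral is $274728.9\,\eps$ for $\hat a_0$
and $318182.3\,\eps$ for $a_0^*$. Hence $|\sigma_a(0.8)-P(1)|<2\eps$, where $P=P_1$ or
$P=P_6$, respectively. Since $xg'\ge0$, Lemma~\ref{gron} applies from $0.8$ backwards to $0$
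with $\lambda=0$. It gives
\begin{equation}\label{right}
|\arctan\sigma_a(0)-\arctan P(-1)|<(2+30)\eps=32\eps .
\end{equation}

\emph{The half-line $x\le0$.} Each polynomial used there satisfies $P>-x$, because the
constant term of $P+x$ exceeds the sum of the absolute values of its other coefficients. By
\eqref{hyperbola} and \eqref{theta} we can take $x_2=0$ and $\lambda=x^3+2x^3/(1+x^2)$. Then
\[
K(x)=(1+x^2)\,\omega(x),\qquad\omega(x)=e^{-x^2-x^4/4}.
\]
An initial error in $\theta$ is therefore weighted by $K$. Since $1+P^2\ge1+x^2$, the
residuals and the jumps of the polynomials are weighted by at most $\omega$. This function is
increasing on $x\le0$, and
\begin{gather*}
\omega(-0.8)<0.48,\qquad\omega(-1.6)<0.016,\qquad\omega(-2.4)<8\cdot10^{-7},\\
K(-1.2)<0.35,\qquad K(-3.2)<10^{-14}.
\end{gather*}

\subsection{The connection between $\Sp_1$ and $\Sp_2$}

\begin{lemma}\label{gap1}
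We have $|\hat\Delta(\hat a_0)|<96\eps$.
\end{lemma}

\begin{proof}
We compare $\hat u_{\hat a_0}$ with $P_5,P_4,P_3,P_2$ on $[-3.2,0]$. The initial error in
$\theta$ is less than $\pi/2$. So the error at $x=0$, in units of $\eps$, is at most
\[
\tfrac\pi2\,10^{-4}+8\cdot10^{-7}(3\cdot10^6+63267)+0.016\,(100+86)+0.48\,(30+28)+30<64 .
\]
Since $P_2(1)=P_1(-1)$, it only remains to add \eqref{right}.
\end{proof}

\subsection{The polycycle}

\begin{lemma}\label{gap2}
We have $|\Delta^*(a_0^*)|<113\eps$.
\end{lemma}

\begin{proof}
Let $a=a_0^*$. We have to follow $\Sp_3$ across the $x$-axis, where $w$ blows up. For this we
use $z=\sin\theta=w/\sqrt{1+w^2}$, which equals $1$ on the axis and satisfies
\begin{equation}\label{zeq}
z'=f(x,z):=(x^2-a)\sqrt{1-z^2}+xz^3 .
\end{equation}
As $2z\sqrt{1-z^2}\le1$, for $|x|\ge b$ and $0\le z<1$ we have
\begin{equation}\label{fz}
\partial_zf=3xz^2-(x^2-a)w\le z^2\big(3x-2(x^2-a)\big).
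\end{equation}
Below, $z(x)$ corresponds to $\sigma_a$ for $x>0$ and to $u_a^*$ for $x<0$.

\smallskip
\emph{Step 1: the approximation.} Put
\[
d=0.0619639713,\qquad B_0=1.2+9d=1.7576757417,\qquad X(s)=B_0-d\,s^2 .
\]
Let $W(s)$ be given on $[1,3]$, $[-1,1]$ and $[-3,-1]$ by the polynomials $W_+$, $W_0$ and
$W_-$ of the Appendix. We define $\tilde w=P_9$ on $[0.8,1.2]$, and
\[
\tilde w(x)=\frac{W(s)}{|s|}\quad\text{at } x=\operatorname{sgn}(s)X(s),\qquad0<|s|\le3 .
\]
We continue it to the right of $-1.2$ by $P_8$ and $P_7$, and we let $\tilde z$ correspond to
$\tilde w$. The residual of $W$ is
\begin{equation}\label{res2}
R=sW'(s)-W+2d\big[(X^2-a)\,s\,(s^2+W^2)+XW^3\big].
\end{equation}
Substitution shows that the defect of $\tilde z$ for \eqref{zeq} has density $\rho|R|$ with
respect to $s$, where $\rho=|s|(s^2+W^2)^{-3/2}$.

Bounding the terms of degree at least two by the absolute values of their coefficients, we
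get
\begin{gather*}
W>2.3-0.66s\ \text{ on }[1,3],\qquad W>1.5\ \text{ on }[-1,1],\\
W>\max(2.4,\,1.2|s|)\ \text{ on }[-3,-1],\qquad W<3\ \text{ on }[0,3].
\end{gather*}
We always have $\rho\le2/(3\sqrt3\,W^2)$, and on $[1,3]$ we have
$s^2+W^2>(4+5s)/3\ge(5s)^{2/3}$. Thus $\rho<1/5$ on $[-1,3]$ and $\rho<1/14$ on $[-3,-1]$.
Also, $dz/dw\le1$ everywhere and $dz/dw<1/5$ for $w>1.4$. In the order in which they are met,
the contributions to the defect are therefore at most the following multiples of $\eps$:
\[
\begin{array}{c|ccccc}
x>0&P_9&x=1.2&1<s<3&s=1&0<s<1\\
&30&1&40&10&10\\ \hline
x<0&-1<s<0&s=-1&-3<s<-1&x=-1.2&\\
&10&1&14.3&4&
\end{array}
\]

\emph{Step 2: from $0.8$ to $m=\min(B,B_0)$.} On $[0.8,1.2]$ we have $|\tilde w|<0.15$. Also
$0\le\sigma_a<0.2$ there. Indeed, as long as this holds, \eqref{abel} gives
\[
\sigma_a\le\int_b^{1.2}\big(1.04(x^2-a)+0.008x\big)\,dx<0.16 .
\]
Hence $\partial_zf<0.31$ between $z$ and $\tilde z$ on this interval. On $[1.2,m]$ we can
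take $\lambda=3x-2(x^2-a)$, by \eqref{fz}. This function is positive on $[1.2,B_0]$, and its
integral there is less than $0.732$. Thus $K<e^{0.124+0.732}<2.4$, and Lemma~\ref{gron} gives
\[
|z-\tilde z|(m)<2.4\,(2+30+1+40+10+10)\,\eps<224\eps .
\]
For $0.8\le x\le1.75$ we have $\tilde z<0.999$, whereas $z(B)=1$. So $m>1.75$, and $m=X(s)$
for some $s\in[0,1)$.

\smallskip
\emph{Step 3: from $m$ to $-m$.} One of the functions $z$, $\tilde z$ equals $1$ at both
$m$ and $-m$. The other one is at least as large at $-m$ as at $m$. For $z$ this follows from
(P4), since $z=1/\sqrt{1+y^2}$. For $\tilde z$ it follows from $W_0(-s)\ge W_0(s)$ on $[0,1]$,
which holds because the negative linear term dominates the odd part of $W_0$. Therefore
$|z-\tilde z|(-m)<224\eps$.

\smallskip
\emph{Step 4: from $-m$ to $-1.2$.} Here both $u_a^*$ and $\tilde w$ are at least $1.2$, so
$z^2$ and $\tilde z^2$ exceed $0.59$. By \eqref{fz} we can take
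$\lambda=-0.59\,(3|x|+2(x^2-a))$. Its integral over $[-1.75,-1.2]$ is less than $-2.44$, so
$K\le1$ and $K(-m)<0.09$. After the jump at $-1.2$ we obtain
\[
|z-\tilde z|<(0.09\cdot224+10+1+14.3+4)\,\eps<50\eps .
\]
At this point $w<1.42$ for both functions, so $\cos\theta>4/7$. The error in $\theta$ is
thus less than $88\eps$.

\smallskip
\emph{Step 5: from $-1.2$ to $0$.} We go back to \eqref{theta}, with $P_8$ and $P_7$. Adding
the jump at $x=0$ and \eqref{right}, we get
\[
|\Delta^*(a_0^*)|<\big(0.35\cdot88+0.48\,(30+8)+30+1+32\big)\eps<113\eps .\qedhere
\]
\end{proof}

\subsection{Dependence on the parameter}

\begin{proof}[Proof of Proposition~\ref{encl}]
Let $(a_0,u_a,\Delta)$ be $(\hat a_0,\hat u_a,\hat\Delta)$ or $(a_0^*,u_a^*,\Delta^*)$. The
estimates above can be stopped at any point of $[-0.8,0.8]$, and $K(-0.8)>0.7$. So on
$[-0.8,0]$ and on $[0,0.8]$, respectively, $u_{a_0}$ and $\sigma_{a_0}$ are within $10^{-7}$
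of their approximating polynomials. For each of these polynomials, the absolute values of the
coefficients add up to less than $1.041$.

Take $a=a_0\pm\eta$ with $\eta=10^{-8}$. By \eqref{mono}, the function
$v=\pm(\arctan u_{a_0}-\arctan u_a)$ is positive on $[-0.8,0]$. Wherever $v<10^{-3}$, both
solutions lie in $[0,1.05]$, where $g'<2.2$. There \eqref{theta} gives $v'\ge\eta+2.2\,xv$.
The solution of the corresponding linear equation that vanishes at $-0.8$ stays below
$10^{-3}$. So it is a lower bound for $v$, and
\[
v(0)\ge\eta\int_0^{0.8}e^{-1.1x^2}dx\ge\eta\int_0^{0.8}(1-1.1x^2)\,dx>0.61\eta .
\]
By (P1), the function $\pm(\arctan\sigma_a-\arctan\sigma_{a_0})$ is positive on $[0,0.8]$.
The same argument, run backwards from $0.8$, shows that it exceeds $0.61\eta$ at $x=0$. Hence
\[
\Delta(a_0+\eta)<\Delta(a_0)-122\eps,\qquad\Delta(a_0-\eta)>\Delta(a_0)+122\eps .
\]
By Lemmas~\ref{gap1} and \ref{gap2}, $\Delta(a_0+\eta)<0<\Delta(a_0-\eta)$. So the
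bifurcation value lies between $a_0-\eta$ and $a_0+\eta$.
\end{proof}

\section*{Appendix: The approximating polynomials}

A list $(n_0,n_1,n_2,\dots)$ stands for the polynomial $10^{-10}\sum n_kt^k$. The polynomials
are rounded Taylor expansions of approximate solutions, but the way they were found plays no
role in the proof.

\medskip
{\small\raggedright\setlength{\parindent}{0pt}\setlength{\parskip}{5pt}

\emph{For $a=\hat a_0=0.649387625$:}

$P_1=$ ($1108618211$, $-1979429420$, $686074260$, $166143547$, $21626763$, $-1272568$,
$-1349873$, $-254558$, $49557$, $49536$, $16891$, $2818$, $-164$, $-234$, $-54$, $6$, $8$, $3$)

$P_2=$ ($6814872993$, $-3373085288$, $141923608$, $36450616$, $8200944$, $1306455$, $125421$,
$3727$, $-1185$, $-566$, $-204$, $-47$, $-5$)

$P_3=$ ($13933943970$, $-3683144909$, $42230997$, $5927053$, $1176528$, $261179$, $46278$,
$5395$, $250$, $-34$, $-4$)

$P_4=$ ($21434553071$, $-3804467469$, $22025754$, $2037866$, $172683$, $21623$, $4597$, $955$,
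$153$, $16$)

$P_5=$ ($29117600000$, $-3872500000$, $12900000$, $1100000$)

\emph{For $a=a_0^*=0.65010373$:}

$P_6=$ ($1111558357$, $-1982439623$, $686327342$, $165940033$, $21695583$, $-1279146$,
$-1346232$, $-256137$, $49340$, $49382$, $16893$, $2821$, $-161$, $-234$, $-54$, $6$, $8$, $3$)

$P_7=$ ($6828248147$, $-3383844856$, $147913924$, $33376674$, $9561334$, $742356$, $343631$,
$-76058$, $26685$, $-9911$, $2824$, $-999$, $286$, $-87$, $26$, $-7$, $2$, $-1$)

$P_8=$ ($12173537750$, $-1871265129$, $40555822$, $-10050169$, $4089437$, $-1249345$,
$372605$, $-102947$, $27335$, $-7043$, $1783$, $-448$, $112$, $-28$, $7$, $-2$)

$P_9=$ ($326902933$, $700610246$, $402261808$, $30111989$, $3134078$, $1732244$, $577806$,
$123543$, $24389$, $6214$, $1777$, $461$, $111$, $27$, $7$, $2$)

$W_+=$ ($11837433629$, $-6540080717$, $-1283811315$, $80865452$, $224930609$, $66110306$,
$14910214$, $-1107856$, $-2107825$, $-694948$, $-72169$, $52734$, $30650$, $6511$, $-872$,
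$-1154$, $-382$, $-21$, $37$, $18$, $3$)

$W_0=$ ($21426241747$, $-4626033924$, $937924826$, $-540850956$, $-53719106$, $53307231$,
$-10591323$, $-1123797$, $1204293$, $-190678$, $-21407$, $19723$, $-5002$, $592$, $232$,
$-206$, $58$, $4$, $-8$, $3$)

$W_-=$ ($35987027078$, $8621188600$, $-1089161553$, $-1265127309$, $-26647990$, $96485808$,
$-14023532$, $-9487287$, $3096947$, $958674$, $-519402$, $-87829$, $82560$, $6141$, $-12693$,
$79$, $1901$, $-159$, $-276$, $45$, $39$, $-10$, $-5$, $2$)
\par}

\begin{table}[ht]
\[
\begin{array}{c|l|r|r|r}
&\text{variable}&\text{value at }t=-1&\text{value at }t=1&\|R\|\text{ less than}\\ \hline
P_1&x=0.4+0.4t&3629796469&274729&30\\
P_2&x=-0.4+0.4t&10300446675&3629796469&30\\
P_3&x=-1.2+0.4t&17654349335&10300446703&30\\
P_4&x=-2+0.4t&25259163267&17654349249&100\\
P_5&x=-2.8+0.4t&33001900000&25259100000&3\cdot10^6\\ \hline
P_6&x=0.4+0.4t&3636283971&318181&30\\
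P_7&x=-0.4+0.4t&10335909748&3636283970&30\\
P_8&x=-1+0.2t&14101259962&10335909740&30\\
P_9&x=1+0.2t&318183&1465487635&30\\
W_+&s=2+t&17186162254&4396462904&200\\
W_0&s=t&27415906318&17186162302&100\\
W_-&s=-2-t&27415906319&42303779829&200
\end{array}
\]
\caption{End values and residuals, in units of $\eps=10^{-10}$.}\label{tab}
\end{table}

\medskip
The end values in Table~\ref{tab} are exact, and their differences are the jumps used in
Section~\ref{bounds}. At $x=\pm1.2$ the value of $W$ has to be divided by $|s|=3$, which gives
jumps of $\eps/3$ and $19\eps$.

Each entry of the last column is an inequality between explicit rational numbers. To check it
one expands the residual in powers of $t$, using \eqref{res1} for $P_1,\dots,P_9$ and
\eqref{res2} for $W_+$, $W_0$, $W_-$. In \eqref{res2} the derivative is taken with respect to
$s$, so for $W_-$ it is minus the derivative with respect to $t$. For instance, for $P_5$ and
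to one decimal place,
\[
10^6R=43.1-25.2\,t+22.1\,t^2-68.3\,t^3-86.2\,t^4+27.2\,t^5-2.7\,t^6 .
\]
The four remaining coefficients are below $0.1$ in absolute value, so
$\|R\|<2.1\cdot10^{-4}$. All the bounds in the table have been rounded up generously.

\begin{thebibliography}{99}

\bibitem{BS} J. B. van den Berg, R. Sheombarsing, \emph{Validated computations for connecting
orbits in polynomial vector fields}, arXiv:1902.07833.

\bibitem{CXZ} H. Chen, D. Xiao, R. Zhang, \emph{Some new criteria for the uniqueness of limit
cycles in Rayleigh--Li\'enard systems}, arXiv:2610.33114.

\bibitem{Duff} G. F. D. Duff, \emph{Limit-cycles and rotated vector fields}, Ann. of Math.
\textbf{57} (1953), 15--31.

\bibitem{GGG} J. D. Garc\'{\i}a-Salda\~na, A. Gasull, H. Giacomini, \emph{Bifurcation values
for a family of planar vector fields of degree five}, Discrete Contin. Dyn. Syst. \textbf{35}
(2015), 669--701; arXiv:1202.1919.

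\bibitem{GGT} A. Gasull, H. Giacomini, J. Torregrosa, \emph{Some results on homoclinic and
heteroclinic connections in planar systems}, Nonlinearity \textbf{23} (2010), 2977--3001.

\bibitem{HR} K. P. Hadeler, F. Rothe, \emph{Travelling fronts in nonlinear diffusion
equations}, J. Math. Biol. \textbf{2} (1975), 251--263.

\bibitem{HQ} M. Han, T. Qian, \emph{Uniqueness of periodic solutions for certain second-order
equations}, Acta Math. Sin. (Engl. Ser.) \textbf{20} (2004), 247--254.

\bibitem{LV} J. Llibre, C. Valls, \emph{Global phase portraits of the generalized van der Pol
systems}, Bull. Sci. Math. \textbf{182} (2023).

\bibitem{WJY} X. Wang, J. Jiang, P. Yan, \emph{Analysis of global bifurcation for a class of
systems of degree five}, J. Math. Anal. Appl. \textbf{222} (1998), 305--318.

\end{thebibliography}

\subsection*{Acknowledgements}
The formulas in Theorem~\ref{main}(c) are modelled on the min--max formula of Hadeler and
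Rothe \cite{HR} for the speed of travelling fronts. The trial parameters $\hat a_0$ and
$a_0^*$ were taken from the numerical values in \cite{GGG}.

\end{document}
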